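\documentclass{amsart}

\usepackage{tikz}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{defn}{Definition}
  \newtheorem{prop}{Proposition}
  \newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
  \newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CH}{\C_{\mathrm{Horn}}}
\newcommand{\im}{\mathrm{im}}

\begin{document}

\title[The Horn problem for planar networks]{A short solution of the Horn problem\\ for planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectra of Hermitian matrices $A$, $B$ and $A+B$ are described by the hives of Knutson and Tao. Alekseev, Podkopaeva and Szenes showed that the maximal weights of families of disjoint paths in a concatenation of two planar networks form a hive, and that one pair of networks produces every hive.

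We give a short proof of both statements. The first follows from a single exchange between two assignments. For the second, we read the rhombus inequalities as a recursion for the heaviest single path, and then delete one column of the network at a time. We also determine which tableaux with infinite entries occur; there the original statement needs a correction.
\end{abstract}

\maketitle

\section{Introduction}

Given the eigenvalues of two Hermitian matrices, what can the eigenvalues of their sum be? Horn \cite{Horn} conjectured an answer in 1962, and the work of Klyachko \cite{Klyachko} and of Knutson and Tao \cite{KT} confirmed it. In the form found by Knutson and Tao, the answer is that the three spectra are the boundary increments of a {\em hive}, a concave function on a triangular grid.

Alekseev, Podkopaeva and Szenes \cite{APS} discovered a combinatorial problem with the same answer. Place two weighted planar networks $\Gamma$ and $\Delta$ side by side. Call a path {\em short} if it crosses $\Gamma$ and stops, and {\em long} if it crosses both networks. Record the largest total weight of $b$ short and $c$ long paths, all disjoint. Their main result has two halves: this function of $(b,c)$ is always a hive, and a particular pair $\Gamma_0,\Delta_0$ gives all hives that vanish at $b=c=0$. The result is an ingredient of the symplectic proof of the Horn inequalities in \cite{APS2}, and its analogue for three networks is studied in \cite{ABGL}.

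In \cite{APS}, the first half is proved by cutting the union of two path families into alternating components. These are sorted into seven classes and recolored by a parity rule that depends on the inequality at hand. For the second half, the inequalities are translated into conditions on regions of the network, and a maximal family is moved into standard position by five lemmas, two of which serve to prove a separate theorem on Gelfand--Zeitlin patterns.

Here each half takes one step. For the first, we encode a path family by its successor map, and one exchange gives all three kinds of inequality. For the second, which is our main point, we use second differences of the hive as weights. The three kinds of inequality then say that the inner weights are nonnegative, that a heaviest short path goes straight down, and that a heaviest long path goes straight across. So it suffices to estimate one path at a time: we remove the lowest path together with the first column, and are left with the same problem for a smaller hive.

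Several ingredients are borrowed. The networks, and the families that turn out to be maximal, are those of \cite{APS}. Lemma \ref{assign} is an instance of the standard alternating path proof that optimal assignments and flows give M-concave functions \cite{Murota}; for the relation of these functions to hives, see \cite{Branden}. The array of second differences of a hive appears in the work of Danilov and Koshevoy \cite{DK}, and maximal flows in grids with weighted vertices in that of Danilov, Karzanov and Koshevoy \cite{DKK}. The case $c=0$ of Proposition \ref{main} is a real-valued form of Greene's theorem \cite{Greene} for the reading word of a Young tableau. The proofs rely on none of these results. The Knutson--Tao theorem enters, as it does in \cite{APS}, only to restate the conclusion in terms of matrices.

Sections \ref{sec:horn} and \ref{sec:networks} fix the notation, Section \ref{sec:results} states the results, and Section \ref{sec:proofs} proves them.

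\section{The Horn problem and hives}\label{sec:horn}

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and let
\[
T_n=\{(a,b,c)\in\Z_{\geq0}^3 \mid a+b+c=n\}.
\]
A function on $T_n$ is called a {\em tableau}. The entry denoted by $t^k_i$ in \cite{APS} is its value at $(n-k,k-i,i)$.

\begin{defn}
A {\em hive} is a tableau $h:T_n\to\R$ satisfying the rhombus inequalities
\begin{equation}\label{rhombus}
h(y+e_i+e_j)+h(y+e_i+e_k)\geq h(y+2e_i)+h(y+e_j+e_k)
\end{equation}
for all $y\in T_{n-2}$ and $\{i,j,k\}=\{1,2,3\}$. The cone of hives is denoted by $\C_3$.
\end{defn}

The {\em boundary} $\partial h\in\R^{3n}$ lists the successive increments of $h$ along the three sides of the triangle: from $ne_1$ to $ne_2$, from $ne_2$ to $ne_3$, and from $ne_1$ to $ne_3$. Let $\CH\subset\R^{3n}$ be the set of triples of decreasingly ordered spectra of $n$-by-$n$ Hermitian matrices $A$, $B$, $A+B$.

\begin{thm}[Knutson--Tao \cite{KT}; see also \cite{Buch}]\label{thm:KT}
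$\partial(\C_3)=\CH$.
\end{thm}

\section{Planar networks}\label{sec:networks}

A {\em planar network of rank $n$} is a finite graph embedded in a vertical strip, with straight non-vertical edges, with $n$ vertices on the left boundary (the {\em sources}) and $n$ on the right boundary (the {\em sinks}). Edges are directed from left to right. A {\em weighting} $\epsilon$ gives each edge a weight in $\T=\R\cup\{-\infty\}$, and the weight of a subgraph is the sum over its edges. We give $\T$ the order topology, take closures in powers of $\T$, and put $\max\emptyset=-\infty$.

\subsection{Maximal weights}
Let $\Gamma$ and $\Delta$ be {\em composable} networks of rank $n$: their strips are adjacent, and the sinks of $\Gamma$ are the sources of $\Delta$. Their union is denoted by $\Gamma\circ\Delta$. A directed path from a source of $\Gamma$ is {\em short} if it ends at a sink of $\Gamma$, and {\em long} if it ends at a sink of $\Delta$.

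\begin{defn}
A {\em $(b,c)$-family} consists of $b$ short and $c$ long paths, pairwise vertex-disjoint. For a weighting $\epsilon$ of $\Gamma\circ\Delta$, the tableau $M\Gamma\Delta(\epsilon)\in\T^{T_n}$ assigns to $(a,b,c)$ the maximal weight of a $(b,c)$-family.
\end{defn}

For one weighted network $\Gamma$, let $l_k\Gamma$ be the maximal weight of $k$ disjoint paths from sources to sinks. Its $k$th {\em eigenvalue} is $l_k\Gamma-l_{k-1}\Gamma$, understood as $-\infty$ if $l_k\Gamma=-\infty$. The three sides of $M\Gamma\Delta(\epsilon)$ carry the numbers $l_k\Gamma$, $l_n\Gamma+l_k\Delta$ and $l_k(\Gamma\circ\Delta)$. Thus, when this tableau is finite, its boundary lists the eigenvalues of $\Gamma$, $\Delta$ and $\Gamma\circ\Delta$.

\subsection{The networks $\Gamma_0$ and $\Delta_0$}
The network $\Delta_0$ consists of $n$ disjoint horizontal edges. The network $\Gamma_0$ has $n$ horizontal lines, numbered from the bottom, and $r$ slanted edges descending from line $r+1$ to line $r$ for each $r<n$. Along line $r<n$, the $r$ arrival points of slanted edges alternate with the $r-1$ departure points (Figure \ref{fig}).

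\begin{figure}[h]
\begin{tikzpicture}
\foreach \y in {1,2,3}{
  \draw (0,\y) node[left]{$\y$} -- (9.5,\y);
  \fill (0,\y) circle (2pt);
  \fill (7,\y) circle (2pt);
  \fill (9.5,\y) circle (2pt);
}
\draw (1.5,3) -- (2.2,2);
\draw (4.5,3) -- (5.2,2);
\draw (3.5,2) -- (4.2,1);
\draw[ultra thick] (0,3) -- node[above,font=\small]{$200$} (1.5,3);
\draw[ultra thick] (1.5,3) -- node[above,font=\small]{$110$} (4.5,3);
\draw[ultra thick] (4.5,3) -- node[above,font=\small]{$020$} (7,3);
\draw[ultra thick] (2.2,2) -- node[above,font=\small]{$101$} (3.5,2);
\draw[ultra thick] (5.2,2) -- node[above,font=\small]{$011$} (7,2);
\draw[ultra thick] (4.2,1) -- node[above,font=\small]{$002$} (7,1);
\foreach \x/\y in {1.5/3,4.5/3,2.2/2,3.5/2,5.2/2,4.2/1}{\fill (\x,\y) circle (2pt);}
\draw[dotted] (7,0.6) -- (7,3.7);
\draw (3.5,3.9) node{$\Gamma_0$};
\draw (8.25,3.9) node{$\Delta_0$};
\end{tikzpicture}
\caption{$\Gamma_0\circ\Delta_0$ for $n=3$. The thick edges are the sites of Section \ref{sec:converse}, labeled by the points of $T_2$.}\label{fig}
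\end{figure}

\section{Main results}\label{sec:results}

Let $\D$ be the set of tableaux $h\in\overline{\C_3}$ such that $h(n,0,0)=0$ and, for $b>0$,
\begin{equation}\label{star}
h(a,b,c)=-\infty\quad\Longrightarrow\quad h(a,b-1,c+1)=-\infty .
\end{equation}
The finite tableaux in $\D$ are exactly the hives with $h(n,0,0)=0$. The two halves of the result of \cite{APS} (Theorems 4 and 5 there) take the following form.

\begin{thm}\label{thm:hive}
For any composable networks $\Gamma$ and $\Delta$ of rank $n$,
\[
\im(M\Gamma\Delta)\subset\D .
\]
\end{thm}

\begin{thm}\label{thm:converse}
Every hive $h$ with $h(n,0,0)=0$ equals $M\Gamma_0\Delta_0(\epsilon)$ for a real weighting $\epsilon$. Hence the triples of eigenvalues of $\Gamma_0$, $\Delta_0$, $\Gamma_0\circ\Delta_0$, taken over all real weightings, form the cone $\CH$.
\end{thm}

A passage to the limit extends this to arbitrary weightings.

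\begin{thm}\label{thm:infinite}
We have $\im(M\Gamma_0\Delta_0)=\D$. The triples of eigenvalues of $\Gamma_0$, $\Delta_0$, $\Gamma_0\circ\Delta_0$, taken over all weightings, form the set $\overline{\CH}$.
\end{thm}

\begin{rem}
Theorem 5 of \cite{APS} is stated without condition \eqref{star}, but the condition cannot be omitted. The linear hives $h_N(a,b,c)=-Nb$ converge to a tableau equal to $0$ for $b=0$ and to $-\infty$ elsewhere. A weighting with this tableau would have a long path of finite weight and no short one, which is impossible. The correction concerns only tableaux with infinite entries.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:hive}}

Let $U\subset V$ be finite sets with $|V\setminus U|=n$, and put $U^+=U\sqcup\{e_1,e_2,e_3\}$. An {\em assignment} is a map $\sigma:V\to U^+$ that takes each value in $U$ exactly once. Its other $n$ values are basis vectors; their sum is the {\em type} of $\sigma$. Every point of $T_n$ is the type of some assignment. For $q:V\times U^+\to\T$ and $p\in T_n$, put
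\[
H_q(p)=\max\Big\{\sum_{v\in V}q(v,\sigma(v))\ \Big|\ \sigma\text{ has type }p\Big\}.
\]

\begin{lem}\label{assign}
The tableau $H_q$ lies in $\overline{\C_3}$.
\end{lem}

\begin{proof}
Since $H_q$ is continuous in $q$, we may assume that $q$ is real. Take optimal assignments $\sigma$ and $\tau$ of types $y+2e_i$ and $y+e_j+e_k$. For each $v\in V$, draw an arrow labeled $v$ from $\sigma(v)$ to $\tau(v)$. Each element of $U$ has one incoming and one outgoing arrow, and $e_i$ has more outgoing than incoming arrows. Start at $e_i$ and follow unused arrows for as long as possible. The walk can only stop at $e_j$ or $e_k$, say at $e_j$.

Interchange $\sigma(v)$ and $\tau(v)$ for all labels $v$ on the walk. In the multiset of values of $\sigma$, this replaces one $e_i$ by $e_j$ and changes nothing else; for $\tau$ it does the reverse. We obtain assignments of types $y+e_i+e_j$ and $y+e_i+e_k$ with the same combined sum. This proves \eqref{rhombus}.
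\end{proof}

Now let $V$ be the vertex set of $\Gamma\circ\Delta$, and let $U$ consist of all vertices except the sources of $\Gamma$. Call the following pairs {\em allowed}:
\begin{itemize}
\item the edges $(v,u)$ of $\Gamma\circ\Delta$, and the pairs $(u,u)$ with $u\in U$;
\item the pairs $(v,e_1)$, $(v,e_2)$, $(v,e_3)$ in which $v$ is, respectively, a source of $\Gamma$, a sink of $\Gamma$, a sink of $\Delta$.
\end{itemize}
Let $q$ equal $\epsilon$ on the edges, $0$ on the other allowed pairs, and $-\infty$ elsewhere.

A $(b,c)$-family defines an assignment of type $(a,b,c)$ made of allowed pairs. Each vertex of a path goes to its successor, and the last one goes to $e_2$ or $e_3$ according as the path is short or long. Unused sources go to $e_1$, and the other unused vertices are fixed. Conversely, take an assignment made of allowed pairs. Its edges form disjoint paths, because the network has no directed cycles. Each $u\in U$ has exactly one preimage, so it is either fixed or entered by one of these edges, but not both. Hence the paths begin at sources and end at vertices sent to $e_2$ or $e_3$, and the assignment comes from a family.

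Thus $M\Gamma\Delta(\epsilon)=H_q\in\overline{\C_3}$. The empty family has weight $0$. Finally, \eqref{star} holds because a family of finite weight still has finite weight after one of its long paths is cut short. \qed

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Call a horizontal edge of $\Gamma_0$ a {\em site} if it lies on line $n$ or begins at an arrival point. Label the $j$th site on line $r$ by $(r-j,j-1,n-r)\in T_{n-1}$, as in Figure \ref{fig}. In terms of sites, a path across $\Gamma_0$ starts in the {\em first column} $F=\{x\in T_{n-1}\mid x_2=0\}$, makes steps
\[
y+e_1\to y+e_2\quad\text{(right)},\qquad y+e_1\to y+e_3\quad\text{(down)},\qquad y\in T_{n-2},
\]
and ends at an {\em exit}, that is, a site with $x_1=0$. Two paths are disjoint exactly when they share no site. Indeed, all paths through a given vertex use a common site: the next one on the line for a source or an arrival point, and the previous one for a departure point or a sink.

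Let $h$ be any hive on $T_n$. For $x\in T_{n-1}$, put
\begin{gather*}
\lambda(x)=h(x+e_2)-h(x+e_1),\qquad \nu(x)=h(x+e_3)-h(x+e_1),\\
\mu(x)=\nu(x)-\lambda(x).
\end{gather*}
Give an exit $x$ the weight $\lambda(x)$, and give the edge of $\Delta_0$ that follows it the weight $\mu(x)$. Every other site has the form $y+e_1$; give it the weight
\begin{equation}\label{weight}
w(y+e_1)=\lambda(y+e_1)-\lambda(y+e_3)=\nu(y+e_1)-\nu(y+e_2).
\end{equation}
Both expressions equal the left side minus the right side of \eqref{rhombus} for $i=1$. All remaining edges get weight $0$. The inequalities \eqref{rhombus} for $i=1,2,3$ now read
\begin{equation}\label{three}
w(y+e_1)\geq0,\qquad \lambda(y+e_3)\geq\lambda(y+e_2),\qquad \nu(y+e_2)\geq\nu(y+e_3).
\end{equation}

\begin{lem}\label{single}
\begin{enumerate}
\item From any site $x$ onward, $x$ included, a short path weighs at most $\lambda(x)$, with equality if all these steps go down. A long path weighs at most $\nu(x)$, with equality if all these steps go right.
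\item The function $\nu$ on $F$ and the function $\mu$ on the exits weakly increase with height.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds at the exits by definition. It follows in general by induction on $x_1$, since \eqref{weight} and \eqref{three} give
\begin{align*}
\lambda(y+e_1)&=w(y+e_1)+\lambda(y+e_3)\geq w(y+e_1)+\lambda(y+e_2),\\
\nu(y+e_1)&=w(y+e_1)+\nu(y+e_2)\geq w(y+e_1)+\nu(y+e_3).
\end{align*}
They also give $\nu(y+e_1)\geq\nu(y+e_3)$ and $\mu(y+e_2)\geq\mu(y+e_3)$. Taking $y_2=0$ in the former and $y_1=0$ in the latter, we obtain (2).
\end{proof}

\begin{prop}\label{main}
For $(a,b,c)\in T_n$, the maximal weight of a $(b,c)$-family is
\[
h(a,b,c)-h(n,0,0),
\]
and it is attained by a family starting at the top $b+c$ sites of $F$.
\end{prop}

\begin{proof}
We use induction on $b$, for all $n\geq0$ and all hives at once. Let $b=0$. By Lemma \ref{single}, any $c$ disjoint long paths weigh at most
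\[
\sum_{j=0}^{c-1}\nu(n-1-j,0,j)=h(n-c,0,c)-h(n,0,0),
\]
with equality for the top $c$ horizontal lines.

Let $b>0$. The sites outside $F$, shifted by $-e_2$, have exactly the steps and weights belonging to the hive $h'(p)=h(p+e_2)$ on $T_{n-1}$. By induction, the maximal weight of a $(b-1,c)$-family for $h'$ is
\[
W'=h(a,b,c)-h(n-1,1,0).
\]
The column $F$ is itself a path going down, so its weight is
\[
W=\lambda(n-1,0,0)=h(n-1,1,0)-h(n,0,0).
\]
We have to show that the maximum for $h$ is $W+W'$.

Take a $(b,c)$-family. By planarity, its lowest path $\pi$ has both the lowest first site $x$ and the lowest exit. We may assume that $\pi$ is short. Otherwise we cut it short and prolong one of the short paths instead, which loses no weight by Lemma \ref{single}(2). By Lemma \ref{single}(1), $\pi$ weighs no more than the part of $F$ from $x$ down. The other paths cannot pass through $x$, so they meet $F$ only above $x$, where the weights are nonnegative. Therefore $\pi$ and the parts of the other paths inside $F$ together weigh at most $W$. What remains is a $(b-1,c)$-family for $h'$, and it weighs at most $W'$.

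To attain the bound, take a maximal $(b-1,c)$-family for $h'$ that starts on the top $b+c-1$ lines. Extend each of its paths one site to the left, and add a short path running down the rest of $F$. The new family starts on the top $b+c$ lines and has weight $W+W'$.
\end{proof}

For $h(n,0,0)=0$, this is the first statement of Theorem \ref{thm:converse}. The tableau of any real weighting of $\Gamma_0\circ\Delta_0$ is finite, so it is a hive by Theorem \ref{thm:hive}. The second statement now follows from Theorem \ref{thm:KT}. \qed

\subsection{Proof of Theorem \ref{thm:infinite}}

Write $M=M\Gamma_0\Delta_0$. We say that $\epsilon_N\to\epsilon$ {\em on paths} if the weight of each source-to-sink path of $\Gamma_0$ and of $\Delta_0$ converges to its weight under $\epsilon$. This implies $M(\epsilon_N)\to M(\epsilon)$.

\begin{lem}\label{compact}
A sequence of real weightings for which $l_1\Gamma_0$ and $l_1\Delta_0$ are bounded above has a subsequence that converges on paths.
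\end{lem}

\begin{proof}
Let $L\geq0$ be a common bound, and consider one weighting of the sequence. Put $\phi=0$ at the sources and sinks of $\Gamma_0$. At any other vertex $v$ of $\Gamma_0$, let $\phi(v)$ be the maximal weight of a path from $v$ to a sink of $\Gamma_0$. Add $\phi(v)-\phi(u)$ to the weight of each edge $(u,v)$ of $\Gamma_0$. The source-to-sink paths keep their weights, and all edge weights now lie in the compact interval $[-\infty,L]$.
\end{proof}

Let $h\in\D$. It is a limit of hives $h_N$, which we may normalize by $h_N(n,0,0)=0$. By Theorem \ref{thm:converse}, $h_N=M(\epsilon_N)$ with $\epsilon_N$ real. By \eqref{star}, there is a real $R$ such that
\[
h(a,b-j,c+j)-jR\leq h(a,b,c)\qquad\text{for all }(a,b,c)\in T_n,\ 0\leq j\leq b.
\]
Whenever an edge of $\Delta_0$ has $\epsilon_N$-weight greater than $R$, move the excess to the exit preceding it. Call the new weighting $\epsilon'_N$. Long paths keep their weights. The new weight of a short path is the larger of two numbers: its old weight, and the old weight of its prolongation minus $R$. Any set of short paths in a family can be prolonged, so
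\[
M(\epsilon'_N)(a,b,c)=\max_{0\leq j\leq b}\big(h_N(a,b-j,c+j)-jR\big)\longrightarrow h(a,b,c).
\]
In particular, $l_1\Gamma_0=M(\epsilon'_N)(n-1,1,0)$ is bounded above, while $l_1\Delta_0\leq R$. Lemma \ref{compact} gives a weighting $\epsilon$ with $M(\epsilon)=h$. Together with Theorem \ref{thm:hive}, this proves $\im(M)=\D$.

For the eigenvalues, suppose that real weightings converge on paths to $\epsilon$. Then the eigenvalues of each of the three networks converge to those for $\epsilon$. This is clear for the $k$th eigenvalue if the limit of $l_k$ is finite, since the limit of $l_{k-1}$ is then finite too. Otherwise it follows from $l_k-l_{k-1}\leq l_k/k$, which holds because the spectra in $\CH$ are decreasingly ordered. Every weighting is a limit of real ones, so its triple of eigenvalues lies in $\overline{\CH}$. Conversely, by Theorem \ref{thm:converse}, a point of $\overline{\CH}$ is a limit of triples belonging to real weightings. Their first eigenvalues $l_1\Gamma_0$ and $l_1\Delta_0$ converge in $\T$ and so are bounded above. Lemma \ref{compact} now gives a weighting that realizes the point. \qed

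\begin{thebibliography}{99}

\bibitem{ABGL} A. Alekseev, A. Berenstein, A. Gurenkova, Y. Li, {\em Multiple Horn problems for planar networks and invertible matrices}, arXiv:2503.05277.

\bibitem{APS} A. Alekseev, M. Podkopaeva, A. Szenes, {\em The Horn problem and planar networks}, arXiv:1207.0640. Statements and theorem numbers refer to the 2012 preprint.

\bibitem{APS2} A. Alekseev, M. Podkopaeva, A. Szenes, {\em A symplectic proof of the Horn inequalities}, arXiv:1410.3149.

\bibitem{Branden} P. Br\"and\'en, {\em Discrete concavity and the half-plane property}, arXiv:0904.0363.

\bibitem{Buch} A. S. Buch, {\em The saturation conjecture (after A. Knutson and T. Tao)}, with an appendix by W. Fulton, Enseign. Math. 46 (2000), 43--60.

\bibitem{DKK} V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, {\em On bases of tropical Pl\"ucker functions}, arXiv:0712.3996.

\bibitem{DK} V. I. Danilov, G. A. Koshevoy, {\em Arrays and the octahedron recurrence}, arXiv:math/0504299.

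\bibitem{Greene} C. Greene, {\em An extension of Schensted's theorem}, Adv. Math. 14 (1974), 254--265.

\bibitem{Horn} A. Horn, {\em Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. 12 (1962), 225--241.

\bibitem{Klyachko} A. A. Klyachko, {\em Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem{KT} A. Knutson, T. Tao, {\em The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{Murota} K. Murota, {\em Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\end{thebibliography}

\end{document}
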